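\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mom}{\operatorname{mom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\title[Interpolation by ridge functions]
{On interpolation by ridge functions with any number of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the finite subsets of $\R^d$ on which interpolation by sums of
ridge functions with $k$ prescribed directions fails. Braess and Pinkus did this
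for three directions in the plane, where every obstruction is a sum of hexagons.
We prove that for all $d$, all $k$ and all directions, the obstructions are
generated by finitely many figures, each depending linearly on at most $k$
parameters. For rational directions the figures are read off from the
homogeneous ideal of the directions. We also work out the case of four arbitrary
directions in the plane, where the answer depends on whether their cross-ratio
is algebraic or transcendental.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interpolation by functions of the form
\begin{equation}\label{eq:ridge}
f(x)=g_1(a_1\cdot x)+\dots+g_k(a_k\cdot x),\qquad x\in\R^d .
\end{equation}
The \emph{directions} $a_1,\dots,a_k$ are fixed and pairwise linearly
independent, while the $g_i$ are arbitrary. The summands are called \emph{ridge
functions}. The problem is to describe the finite sets $X\subset\R^d$ on which
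some data cannot be matched by a function \eqref{eq:ridge}.

By duality, $X$ is such a set exactly when it carries weights, not all zero,
which add up to zero on every hyperplane $a_i\cdot x=\mathrm{const}$. We call a
system of weights with these vanishing sums a \emph{ghost}, as is customary in
tomography. Ghosts govern the representation of functions by linear
superpositions \cite{Ism}. They are also the differences of finite configurations
that have the same projections \cite{HT}, \cite{MPS}. For a given $X$, the
existence of a ghost is a rank condition. What one wants is a list of basic
figures from which all ghosts are built.

For two directions the answer is given by closed paths, see \cite{DLC},
\cite{BP}. For every $k$ there are obvious ghosts, the \emph{bricks}, which are
images of the vertices of a $k$-cube with alternating signs. In 1993 Braess and
Pinkus \cite{BP} solved the problem for three directions in the plane: the basic
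figures are then certain hexagons. The case of more directions was left open, and
to our knowledge it has remained so even for four directions in the plane. We
refer to Chapter 12 of \cite{Pin} for an account.

If the points are confined to the lattice $\Z^2$ and the directions are rational,
Hajdu and Tijdeman \cite{HT} showed, by encoding weights as polynomials, that all
ghosts are combinations of translates of a single one. We use the same encoding.
For real points, however, the ring involved is the group ring of $\R^d$, which is
not Noetherian. Moreover, points with rationally independent coordinates produce
ghosts of a different nature.

Our main result, Theorem \ref{thm:main}, solves the problem for all $d$, all $k$
and all directions. There are finitely many signed figures, depending linearly on
at most $k$ real parameters, whose copies span all ghosts. Equivalently, the
functions \eqref{eq:ridge} are the solutions of finitely many functional
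equations, with no regularity assumption. The theorem holds more generally when
the hyperplanes are replaced by subspaces of arbitrary dimensions, so it covers
X-rays in $\R^d$ as well.

The method is to take the moments of a ghost in the symmetric algebra of $\R^d$
regarded as a vector space over $\Q$. This converts the question into one about
the homogeneous ideal of a union of linear spaces, where the degree bounds of
Derksen and Sidman \cite{DS} and of Conca and Herzog \cite{CH} apply. For
rational directions the outcome is a closed list (Theorem \ref{thm:rat}): bricks,
some $2\times2$ determinants, and one figure for each generator of the ideal of
the finite set $\{[a_1],\dots,[a_k]\}\subset\Pj^{d-1}$.

In the plane, the simplest guess would be that bricks and hexagons still suffice,
once each hexagon is differenced in the remaining $k-3$ directions. We show in
Theorem \ref{thm:four} that this is true for four directions if and only if their
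cross-ratio is transcendental, and that it is never true for five or more.
Furthermore, already for $k=4$, the number of points in the basic figures cannot
be bounded independently of the directions (Proposition \ref{prop:unbounded}).

Section \ref{sec:prel} fixes the notation and sets up the correspondence between
ghosts and homogeneous ideals. Section \ref{sec:main} contains the general
theorem, the construction of the figures and the case of rational directions.
Section \ref{sec:four} treats four directions in the plane.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Tensor, symmetric and exterior powers are taken \emph{over $\Q$}, unless another
ring is indicated. In particular, a real scalar cannot be moved from one factor
to another.

Let $G$ be a vector space over $\Q$. A finitely supported function $\mu:G\to\Q$
is written as an element $\sum_x\mu(x)[x]$ of the group ring $\Q[G]$, where
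$[x][x']=[x+x']$. Put $\Delta_w=[w]-[0]$. A linear map $p$ induces a ring
homomorphism $p_*$ between the group rings. For a subspace $H\subset G$, the
kernel $I(H)$ of $\Q[G]\to\Q[G/H]$ is generated by the $\Delta_h$ with $h\in H$.
From
\begin{equation}\label{eq:cocycle}
\Delta_{h+h'}=[h']\Delta_h+\Delta_{h'}
\end{equation}
we get $I(H+H')=I(H)+I(H')$.

\begin{defn}
Let $H_1,\dots,H_k$ be subspaces of $G$, with $k\ge1$. We put
$$I_i=I(H_i),\qquad J=I_1\cap\dots\cap I_k,\qquad \fm=I(G).$$
The elements of $J$ are the \emph{ghosts}. A \emph{brick} is a translate of
$\Delta_{h_1}\cdots\Delta_{h_k}$, with $h_i\in H_i$.
\end{defn}

The bricks span the ideal $I_1\cdots I_k\subset J$.

When $G=\R^d$ and the $H_i$ are real subspaces, let $\mathcal R$ be the space of
sums $f_1+\dots+f_k$, where $f_i:\R^d\to\R$ is constant on the cosets of $H_i$.
The functions \eqref{eq:ridge} correspond to $H_i=a_i^\perp$. A finite set $X$ is
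\emph{interpolating} if the restriction $\mathcal R\to\R^X$ is surjective.

\begin{rem}\label{rem:dual}
The set $X$ fails to be interpolating if and only if some non-zero $\mu\in\R^X$
has zero sum on each coset of each $H_i$. These are linear equations with integer
coefficients, so their real solutions are spanned by the rational ones. Thus $X$
fails to be interpolating if and only if it supports a non-zero element of $J$,
and nothing is lost by using rational weights.
\end{rem}

\begin{defn}
A \emph{figure with $e$ parameters} is a finite formal sum
$\Theta=\sum_s c_s[M_s]$, where $c_s\in\Q$ and the $M_s$ are real $d\times e$
matrices. For $y\in\R^e$ put $\Theta(y)=\sum_s c_s[M_sy]\in\Q[\R^d]$. The
\emph{copies} of $\Theta$ are the elements $[x]\Theta(y)$, with $x\in\R^d$ and
$y\in\R^e$.
\end{defn}

\begin{exa}\label{exa:hex}
Let three distinct lines of $\R^2$ be spanned by vectors $h,h',h''$ with
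$h+h'+h''=0$. The \emph{hexagon}
$$\Delta_{yh}\Delta_{-zh'}-\Delta_{zh}\Delta_{-yh'}$$
is a figure with six points and two parameters $y,z$. It is a ghost for the three
lines, because $h\equiv-h'$ modulo the third one.
\end{exa}

\subsection{Ideals of unions of linear spaces}
In the symmetric algebra $\Sym G$ consider the homogeneous ideals
$$\fa=(H_1)\cap\dots\cap(H_k),\qquad \fn=(G).$$
Here $(H_i)$ is the kernel of $\Sym G\to\Sym(G/H_i)$. We will use two known
results. In both, $P_1,\dots,P_k$ are ideals generated by linear forms in a
polynomial ring over $\Q$ in finitely many variables.

\begin{thm}[Derksen, Sidman \cite{DS}]\label{thm:DS}
The ideal $P_1\cap\dots\cap P_k$ is $k$-regular. In particular it is generated in
degrees at most $k$.
\end{thm}

\begin{thm}[Conca, Herzog \cite{CH}]\label{thm:CH}
One has $P_1\cdots P_k=\bigcap_S\big(\sum_{i\in S}P_i\big)^{|S|}$, where $S$ runs
over the non-empty subsets of $\{1,\dots,k\}$.
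\end{thm}

\subsection{Moments of a ghost}

\begin{defn}
The \emph{moments} of $\mu\in\Q[G]$ are
$$\mom_e(\mu)=\frac1{e!}\sum_x\mu(x)\,x^e\in\Sym^eG,\qquad e\geq0 .$$
We say that $\mu$ has \emph{leading term} $f\in\Sym^eG$ if $\mom_e(\mu)=f$ and
all the moments of lower degree vanish. We allow $f=0$.
\end{defn}

The map $\mom=\sum_e\mom_e$ sends $[x]$ to $\exp x$. Hence it is a ring
homomorphism into $\prod_e\Sym^eG$, and it commutes with linear maps of $G$. It
follows that leading terms multiply, that $\Delta_w$ has leading term $w$, and
that all the moments of a ghost lie in $\fa$.

\begin{prop}\label{prop:mom}
\begin{itemize}
\item[(a)] Every homogeneous $f\in\fa$ is the leading term of a ghost.
\item[(b)] If $\mu\in J$ and $\mom_e(\mu)\in\fn\fa$ for all $e\le k$, then
$\mu\in\fm J$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma\subset G$ be a finitely generated subgroup and let $U$ be its span
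over $\Q$. Write $J_\Gamma,\fm_\Gamma$ for the intersections of $J,\fm$ with
$\Q[\Gamma]$, and $\fa_U,\fn_U$ for those of $\fa,\fn$ with $\Sym U$. Then
$J_\Gamma$ is the intersection of the $k$ ideals
$(\Delta_h: h\in H_i\cap\Gamma)$, and $\fa_U$ is the intersection of the $k$
ideals $(H_i\cap U)$.

The ring $\Q[\Gamma]$ is a Laurent polynomial ring, and $\mom$ identifies its
completion at $\fm_\Gamma$ with the power series ring $C=\prod_e\Sym^eU$. In $C$
the element $\exp h-1$ equals $h$ times a unit, and $H_i\cap\Gamma$ spans
$H_i\cap U$. Since $C$ is flat over both $\Q[\Gamma]$ and $\Sym U$, extension of
ideals commutes with finite intersections. Therefore
$$J_\Gamma C=\fa_UC,\qquad \fm_\Gamma C=\fn_UC .$$

For (a), choose $\Gamma$ so that $f\in\fa_U$. The ideal $J_\Gamma$ is dense in
$J_\Gamma C$, so some ghost agrees with $f$ up to terms of higher degree.

For (b), choose $\Gamma$ so large that $\mu\in J_\Gamma$ and
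$\mom_e(\mu)\in\fn_U\fa_U$ for $e\le k$. By Theorem \ref{thm:DS} the same
inclusion holds for $e>k$. Thus $\mom(\mu)\in\fn_U\fa_UC=\fm_\Gamma J_\Gamma C$.
The module $J_\Gamma/\fm_\Gamma J_\Gamma$ is killed by $\fm_\Gamma$, so it
coincides with its completion $J_\Gamma C/\fm_\Gamma J_\Gamma C$. Hence
$\mu\in\fm_\Gamma J_\Gamma$.
\end{proof}

\begin{prop}\label{prop:span}
Let $\mathcal G\subset J$. Assume that, for each $e\le k$, the leading terms of
degree $e$ of elements of $\mathcal G$ span $\fa_e$ modulo $(\fn\fa)_e$. Then
$J=\langle\mathcal G\rangle_\Q+\fm J$.
\end{prop}

\begin{proof}
Let $\mu\in J$. For $e=1,\dots,k$ in turn, subtract a combination of elements of
$\mathcal G$ with leading terms of degree $e$, so as to bring $\mom_e$ into
$\fn\fa$. This does not alter the lower moments. Now apply Proposition
\ref{prop:mom}(b).
\end{proof}

Nakayama's lemma is not available to remove the term $\fm J$. For distinct
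hyperplanes, the bricks do this job.

\begin{prop}\label{prop:ridge}
Assume that $k\geq2$ and $H_i+H_l=G$ for all $i\ne l$. If $\mathcal G\subset J$
satisfies the hypothesis of Proposition \ref{prop:span} for each $e\le k-1$, then
$\mathcal G$ and the bricks generate the ideal $J$.
\end{prop}

\begin{proof}
Let $f\in\fa_k$. Then $f\in\big(\sum_{i\in S}(H_i)\big)^{|S|}$ for every
non-empty $S$, since for $|S|\ge2$ this ideal is $\fn^{|S|}$. These finitely many
inclusions already hold in $\Sym U$, with $H_i\cap U$ in place of $H_i$, for some
$U$ of finite dimension. By Theorem \ref{thm:CH}, $f$ is a sum of products
$h_1\cdots h_k$ with $h_i\in H_i$. These are leading terms of bricks.

Let $J'$ be the ideal generated by $\mathcal G$ and the bricks. Proposition
\ref{prop:span} gives $J=J'+\fm J$, hence $J=J'+\fm^{k-1}J$. Put
$J_S=\bigcap_{i\in S}I_i$. For distinct $i,l\in S$ we have
$$\fm J_S=(I_i+I_l)J_S\subset I_iJ_{S\setminus\{i\}}+I_lJ_{S\setminus\{l\}} .$$
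By induction $\fm^{|S|-1}J_S\subset\prod_{i\in S}I_i$. In particular
$\fm^{k-1}J\subset J'$.
\end{proof}

\section{Beyond three directions}\label{sec:main}

Let $H_1,\dots,H_k$ be real subspaces of $\R^d$. Fix a finitely generated field
$K\subset\R$ such that each $H_i$ is spanned by $V_i=H_i\cap K^d$.

\begin{thm}\label{thm:main}
There is a finite list of figures, each with at most $k$ parameters and with
matrices defined over $K$, with the following properties.
\begin{itemize}
\item[(i)] The ghosts are exactly the linear combinations of copies of these
figures.
\item[(ii)] A finite set $X\subset\R^d$ fails to be interpolating if and only if
it contains the support of a non-zero integer combination of copies.
\item[(iii)] A function $f:\R^d\to\R$ belongs to $\mathcal R$ if and only if
$\sum_sc_sf(x+M_sy)=0$ for all $x,y$ and for each figure $\sum_sc_s[M_s]$ in the
list.
\end{itemize}
\end{thm}

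The list is given in \eqref{eq:list} below. It is indexed by generators of the
following modules.

\begin{nota}\label{nota:N}
Put $K_e=K^{\otimes e}$. This ring is a localization of a finitely generated
$\Q$-algebra, so it is Noetherian. For a non-empty $S\subset\{1,\dots,k\}$ put
$V_S=\sum_{i\in S}V_i$, $H_S=\sum_{i\in S}H_i$, and
$$N_e(S)=\ker\Big(V_S^{\otimes e}\longrightarrow
\bigoplus_{i\in S}(V_S/V_i)^{\otimes e}\Big).$$
This is the kernel of a map between free $K_e$-modules of finite rank, so it has
a finite set of generators $T_e(S)$. For $t=\sum v_1\otimes\dots\otimes v_e$ and
$y\in\R^e$ we write
$$t(y)=\sum(y_1v_1)\cdots(y_ev_e)\in\Sym^eH_S .$$
Finally, $\fa(S)$ denotes the ideal $\bigcap_{i\in S}(H_i)$ of $\Sym H_S$. We
omit $S$ when $S=\{1,\dots,k\}$.
\end{nota}

\begin{prop}\label{prop:N}
The elements $t(y)$, with $t\in T_e(S)$ and $y\in\R^e$, span $\fa(S)_e$ over
$\Q$. If $N_e(S)\neq0$, then $\fa(S)_e\ne0$.
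\end{prop}

\begin{proof}
Let $\widetilde N$ be the kernel of
$H_S^{\otimes e}\to\bigoplus_{i\in S}(H_S/H_i)^{\otimes e}$. Multiplication maps
$\widetilde N$ into $\fa(S)_e$. It is onto, since the symmetric tensor
corresponding to an element of $\fa(S)_e$ lies in $\widetilde N$.

We have $H_S=V_S\otimes_K\R$, hence
$H_S^{\otimes e}=V_S^{\otimes e}\otimes_{K_e}\R^{\otimes e}$, and likewise for
the quotients. A basis of $\R$ over $K$ shows that $\R^{\otimes e}$ is free over
$K_e$. Thus $\widetilde N=N_e(S)\otimes_{K_e}\R^{\otimes e}$ is generated by
$T_e(S)$ as a module over $\R^{\otimes e}$. This ring is spanned by the tensors
$y_1\otimes\dots\otimes y_e$, which gives the first assertion.

As $K$ is countable, we can choose $y_1,\dots,y_e$ linearly independent over $K$.
Then the sum $y_1V_S+\dots+y_eV_S$ is direct, so $t\mapsto t(y)$ is injective.
This gives the second assertion.
\end{proof}

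\begin{prop}\label{prop:lift}
For each $t\in N_e(S)$ there is a figure $\Theta_t$ with $e$ parameters, whose
matrices have columns in $V_S$, such that for every $y\in\R^e$ the element
$\Theta_t(y)$ lies in $\bigcap_{i\in S}I_i$ and has leading term $t(y)$.
\end{prop}

\begin{proof}
Let $G=V_S^{\oplus e}$ be the space of $d\times e$ matrices with columns in
$V_S$, and consider its subspaces $V_i^{\oplus e}$, $i\in S$. Placing the $j$-th
factor of $t$ in the $j$-th column, we obtain an element $\tilde t\in\Sym^eG$.
Its image in $\Sym^e(G/V_i^{\oplus e})$ is zero for each $i\in S$. By Proposition
\ref{prop:mom}(a), $\tilde t$ is the leading term of a ghost $\Theta_t\in\Q[G]$.
The linear map $M\mapsto My$ sends $V_i^{\oplus e}$ into $H_i$, and it sends
$\tilde t$ to $t(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_i$ run over a basis of $V_i$ over $K$. The list consists of the figures
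\begin{equation}\label{eq:list}
\prod_{i=1}^k\Delta_{z_iv_i}\qquad\text{and}\qquad
\Theta_t(y)\prod_{i\notin S}\Delta_{z_iv_i},
\end{equation}
where $S\ne\emptyset$, $1\le e\le|S|$ and $t\in T_e(S)$. The parameters are the
$y_j$ and the $z_i$, so there are at most $k$ of them. All the copies are ghosts.

Put $J_S=\bigcap_{i\in S}I_i$ and $J_\emptyset=\Q[\R^d]$. For $S\neq\emptyset$,
let $L_S$ be the ideal generated by the $\Theta_t(y)$ with $t\in T_e(S)$ and
$e\le|S|$. We claim that
\begin{equation}\label{eq:rec}
J_S=L_S+\sum_{i\in S}I_i\,J_{S\setminus\{i\}} .
\end{equation}
The right-hand side is contained in $J_S$. Conversely, the restriction of an
element of $J_S$ to a coset of $H_S$ is again in $J_S$. After a translation it is
therefore enough to consider $\mu\in J_S\cap\Q[H_S]$. By Propositions
\ref{prop:N} and \ref{prop:lift}, we can apply Proposition \ref{prop:span} to the
space $H_S$ with its $|S|$ subspaces $H_i$. We get $\mu\in L_S+I(H_S)J_S$. Since
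$I(H_S)=\sum_{i\in S}I_i$ and $J_S\subset J_{S\setminus\{i\}}$, the claim follows.

Iterating \eqref{eq:rec} we find
$$J=I_1\cdots I_k+\sum_{S\ne\emptyset}L_S\prod_{i\notin S}I_i .$$
By \eqref{eq:cocycle}, the ideal $I_i$ is generated by the $\Delta_{zv_i}$ with
$z\in\R$. This proves (i). Assertion (ii) follows from Remark \ref{rem:dual},
after clearing denominators.

For (iii), extend $f$ to a $\Q$-linear map $\Q[\R^d]\to\R$. By (i), the equations
say that $f$ vanishes on $J$. This is clearly true if $f\in\mathcal R$.
Conversely, if $f$ vanishes on $J$, it defines a linear map on the subspace
$\Q[\R^d]/J$ of $\bigoplus_i\Q[\R^d/H_i]$. Any linear extension to the direct sum
gives a decomposition $f=f_1+\dots+f_k$ of the required form.
\end{proof}

\subsection{The construction for ridge functions}
From now on $k\ge2$ and $H_i=a_i^\perp$, where $a_1,\dots,a_k\in K^d$ are
pairwise independent. By Proposition \ref{prop:ridge} the list can be shortened:
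it is enough to take the bricks and the $\Theta_t$ with $t\in T_e$, $e\le k-1$.
Moreover, the figures $\Theta_t$ can be written down without passing to a
completion. Put
$$\lambda(w)=\sum_{r=1}^k\frac{(-1)^{r-1}}r\,\Delta_w^r .$$
This is a truncated logarithm, so $\mom(\lambda(w))=w$ up to terms of degree
greater than $k$.

\begin{prop}\label{prop:phi}
Let $p_1,\dots,p_k:G\to W$ be $\Q$-linear maps with $p_i(\ker p_l)=W$ for
$i\ne l$. Let $u_1,\dots,u_n\in G$, and choose linearly independent
$b_1,\dots,b_m\in W$ such that $p_i(u_j)=\sum_sc_{ijs}b_s$ with $c_{ijs}\in\Z$.
Then there are $\varphi_1,\dots,\varphi_n\in\Q[G]$, with leading terms
$u_1,\dots,u_n$, such that
$$p_{i*}\varphi_j=\sum_sc_{ijs}\lambda(b_s)\qquad\text{for all } i,j .$$
\end{prop}

\begin{proof}
The element $D_{ij}=\lambda(p_iu_j)-\sum_sc_{ijs}\lambda(b_s)$ is a Laurent
polynomial in the $[b_s]$ whose moments vanish up to degree $k$. So it vanishes
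to order $k+1$ at $(1,\dots,1)$, and it is a sum of terms
$c\,[w_0]\Delta_{w_1}\cdots\Delta_{w_{k+1}}$. In each term replace every vector
$w_r$ by a preimage under $p_i$. Choose $k-1$ of the preimages of
$w_1,\dots,w_{k+1}$ in the spaces $\ker p_l$, one for each $l\ne i$. We obtain
$E_{ij}\in\fm^{k+1}$ with $p_{i*}E_{ij}=D_{ij}$ and $p_{l*}E_{ij}=0$ for
$l\neq i$. Take $\varphi_j=\lambda(u_j)-\sum_iE_{ij}$.
\end{proof}

The figures are thus obtained in three steps, for each $e\le k-1$.
\begin{enumerate}
\item[1)] Find generators $t$ of the kernel $N_e$ of the $k\times d^e$ matrix over
$K_e$ with rows $a_i^{\otimes e}$. If $K$ is a number field, this is linear
algebra over $\Q$.
\item[2)] Write $\tilde t=F(u_1,\dots,u_n)$, where $F$ is a rational form of
degree $e$ and the $u_j$ lie in $G=K^{d\times e}$.
\item[3)] Apply Proposition \ref{prop:phi} to the maps $p_i(M)=a_i^{\mathsf T}M$,
with values in $W=K^e$, and put $\Theta_t=F(\varphi_1,\dots,\varphi_n)$.
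\end{enumerate}
Indeed, $\Theta_t$ has leading term $\tilde t$. The polynomial
$F(p_iu_1,\dots,p_iu_n)$ in the $b_s$ is zero, and substituting $\lambda(b_s)$ for
$b_s$ gives $p_{i*}\Theta_t=0$.

\subsection{Rational directions}
Assume now that $a_i=(a_{i1},\dots,a_{id})\in\Z^d$, and let
$\varepsilon_1,\dots,\varepsilon_d$ be the standard basis. Choose
$\varphi_1,\dots,\varphi_d\in\Q[\Q^d]$, with leading terms
$\varepsilon_1,\dots,\varepsilon_d$, such that
\begin{equation}\label{eq:phi}
a_{i*}\varphi_j=a_{ij}\,\ell\qquad\text{for all } i,j\text{ and some fixed }
\ell\in\Q[\Q].
\end{equation}
They exist by Proposition \ref{prop:phi}, with $W=\Q$ and $b_1=1$. We write
$\varphi^y$ for the image of $\varphi$ under multiplication by $y\in\R$. Let
$I_A\subset\Q[X_1,\dots,X_d]$ be the homogeneous ideal of the set
$A=\{[a_1],\dots,[a_k]\}\subset\Pj^{d-1}$.

\begin{thm}\label{thm:rat}
The ghosts are spanned by the translates of the following elements:
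\begin{itemize}
\item the bricks;
\item the determinants $\varphi_j^y\varphi_l^z-\varphi_j^z\varphi_l^y$, with $j<l$
and $y,z\in\R$;
\item the elements
$\sum c_{j_1\dots j_e}\varphi_{j_1}^{y_1}\cdots\varphi_{j_e}^{y_e}$, with
$y\in\R^e$, where $F=\sum c_{j_1\dots j_e}X_{j_1}\cdots X_{j_e}$ runs over a
finite set of homogeneous generators of $I_A$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:phi}, the map $a_{i*}$ sends a determinant to
$a_{ij}a_{il}(\ell^y\ell^z-\ell^z\ell^y)=0$. It sends an element of the third kind
to $F(a_i)\,\ell^{y_1}\cdots\ell^{y_e}=0$. So all these elements are ghosts.

Write $\R^d=\Q^d\otimes\R$ and consider the surjection onto the Segre ring
$$\sigma:\Sym(\R^d)\longrightarrow
\bigoplus_e\Q[X_1,\dots,X_d]_e\otimes\Sym^e\R,\qquad
y\varepsilon_j\mapsto X_j\otimes y .$$
Its kernel is generated by the $2\times 2$ minors
$(y\varepsilon_j)(z\varepsilon_l)-(z\varepsilon_j)(y\varepsilon_l)$, which are the
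leading terms of the determinants. The map $\Sym(\R^d)\to\Sym\R$ induced by $a_i$
is $\sigma$ followed by evaluation at $a_i$. Hence $\fa$ is the preimage of
$\bigoplus_e(I_A)_e\otimes\Sym^e\R$. The latter ideal is generated by the
elements $F\otimes(y_1\cdots y_e)$, which are the images of the leading terms of
the third kind. Thus the leading terms generate $\fa$, and Proposition
\ref{prop:ridge} applies.
\end{proof}

\begin{rem}
A smooth function \eqref{eq:ridge} is annihilated by the differential operators
$F(\partial)$, $F\in I_A$. This link with the ideal of the directions is
classical, see \cite{LP}, \cite{Pin}. The elements of the third kind are exact
difference analogues of these operators. The determinants have no differential
analogue: they become zero if $\varphi_j^y$ is replaced by $y\,\partial_j$.
\end{rem}

\begin{exa}
If all the entries $a_{ij}$ are $0$ or $1$, one can take
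$\varphi_j=\Delta_{\varepsilon_j}$. If they are $0$ or $\pm1$, one can take
$\varphi_j=\frac12([\varepsilon_j]-[-\varepsilon_j])$. For instance, consider
$g_1(x_1)+g_2(x_2)+g_3(x_3)+g_4(x_1+x_2+x_3)$. Here $A$ is the complete
intersection of the conics $X_1(X_2-X_3)$ and $X_2(X_1-X_3)$. So the ghosts are
spanned by bricks, by hexagons parallel to the coordinate planes, and by two
families of parallelograms.
\end{exa}

\begin{exa}\label{exa:polygon}
Take $k\ge3$ rational directions in the plane. Then $I_A$ has no elements of
degree less than $k$, so in these degrees $\fa$ is generated by $\fa_2$, which is
spanned by the minors. The map
$(yv)(zv')\mapsto\det(v,v')\,y\wedge z$, for $v,v'\in\Q^2$, sends a minor to
$2\,y\wedge z$. It therefore identifies $\fa_2$ with $\bigwedge^2\R$.

Let $\Theta=\sum c_s[M_s]$ be a figure with rational $2\times2$ matrices whose
copies are ghosts. Then $\Theta(y)$ has leading term
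$(\sum c_s\det M_s)\,y_1\wedge y_2$. By Proposition \ref{prop:ridge}, \emph{the
bricks and any one such figure with $\sum c_s\det M_s\ne0$ generate all ghosts}.

For $k=3,4,6$, let $D\subset GL_2(\Q)$ be a dihedral group of order $2k$, and let
the $H_i$ be the $(-1)$-eigenlines of its reflections $\rho_i$. We can take
$\Theta=\sum_{M\in D}\det(M)[M]$, since the terms $M$ and $\rho_iM$ cancel modulo
$H_i$. The basic figures are then the bricks together with hexagons, octagons and
dodecagons respectively.
\end{exa}

\section{Four directions in the plane}\label{sec:four}

Let $d=2$ and $k\ge4$. A \emph{prism} is the product of a hexagon for three of the
lines (Example \ref{exa:hex}) and of one factor $\Delta_{h}$, $h\in H_i$, for each
of the other lines. When $k=4$, a linear change of coordinates and a rescaling
turn the four linear forms into
$$x_1,\qquad x_2,\qquad x_1+x_2,\qquad x_1+\tau x_2,$$
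where $\tau\ne0,1$ is a cross-ratio of the directions. We take $K=\Q(\tau)$.

\begin{thm}\label{thm:four}
\begin{itemize}
\item[(a)] If $k=4$ and $\tau$ is transcendental, the bricks and the prisms
generate all ghosts.
\item[(b)] If $k=4$ and $\tau$ is algebraic, they do not, and it is enough to add
one figure with two parameters.
\item[(c)] If $k\ge5$, the bricks and the prisms do not generate all ghosts,
whatever the directions.
\end{itemize}
\end{thm}

We first compute $N_1,N_2,N_3$ for $k=4$. Identify $(\alpha,\beta)\in K^2$ with
$\alpha+\beta Z$. Then $(K^2)^{\otimes e}$ becomes the module of polynomials over
$K_e$ of degree at most one in each of $Z_1,\dots,Z_e$. Let $\tau_j\in K_e$ be the
element $\tau$ placed in the $j$-th factor. The module $N_e$ consists of the
polynomials vanishing at the four points
$$(0,\dots,0),\qquad(\infty,\dots,\infty),\qquad(1,\dots,1),\qquad
(\tau_1,\dots,\tau_e)$$
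of $(\Pj^1)^e$. The value at the second point is the coefficient of
$Z_1\cdots Z_e$. Clearly $N_1=0$.

\begin{claim}\label{cl:2}
If $\tau$ is transcendental, then $N_2=0$. If $\tau$ has minimal polynomial $P$,
then $N_2$ is generated by the non-zero element $B(\tau_1,\tau_2)(Z_1-Z_2)$, where
$B(T_1,T_2)=(P(T_2)-P(T_1))/(T_2-T_1)$.
\end{claim}

\begin{proof}
The polynomials vanishing at the first three points are the multiples
$c\,(Z_1-Z_2)$ with $c\in K_2$. The fourth point imposes $c\,(\tau_1-\tau_2)=0$.
In the transcendental case $K_2$ is a localization of a polynomial ring in
$\tau_1,\tau_2$, so $c=0$. In the algebraic case $K_2=K[T]/(P)$, and the
annihilator of $T-\tau$ is generated by $P(T)/(T-\tau)$.
\end{proof}

Let $h_i$ span $V_i$. For the three lines other than $H_i$, choose the vectors
$h,h',h''$ of Example \ref{exa:hex} in $K^2$, and put
$\eta_i=h'\otimes h-h\otimes h'$. The hexagon has leading term $\eta_i(y,z)$, and
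$\eta_i$ vanishes at the three points other than the $i$-th.

\begin{claim}\label{cl:3}
The module $N_3$ is generated by the four tensors $\eta_i\otimes h_i$ and by those
obtained from them by permuting the factors.
\end{claim}

\begin{proof}
The tensor product of the three $h_l$ with $l\neq i$ takes an invertible value at
the $i$-th point and vanishes at the others. So the evaluation map
$K_3^8\to K_3^4$ is surjective, and $N_3$ is a direct summand of rank $4$. By
Nakayama's lemma it is enough to show that our tensors span a space of dimension
$4$ over each residue field of $K_3$. Over such a field the $\eta_i$ and the $h_i$
remain non-zero, and $\tau_j\neq0,1$.

Suppose first that the images of $\tau_1,\tau_2,\tau_3$ are not all equal, say
$\tau_1\ne\tau_2$. As in Claim \ref{cl:2}, no non-zero polynomial of bidegree
$(1,1)$ vanishes at all four points of $(\Pj^1)^2$. Hence $\eta_i$ is non-zero at
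the $i$-th point and only there. So the $\eta_i$ are independent, and so are the
$\eta_i\otimes h_i$.

Suppose now that $\tau_1=\tau_2=\tau_3$. Each $\eta_i$ vanishes at three distinct
points of the diagonal of $(\Pj^1)^2$, so it is a non-zero multiple of $Z_1-Z_2$.
The $h_i$ span $1$ and $Z$. Hence the span of our tensors contains the four
independent polynomials
\[
Z_1-Z_2,\qquad(Z_1-Z_2)Z_3,\qquad Z_1-Z_3,\qquad(Z_1-Z_3)Z_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $k=4$. By Claim \ref{cl:3} and Proposition \ref{prop:N}, the leading terms of
the prisms span $\fa_3$. By Claim \ref{cl:2}, $\fa_2$ is zero in case (a). In case
(b) it is spanned by the leading terms of the $\Theta_t(y)$, with
$t=B(\tau_1,\tau_2)(Z_1-Z_2)$. The positive assertions now follow from Proposition
\ref{prop:ridge}.

For any $k\ge4$, bricks and prisms lie in $\fm^{k-1}$. So every element of the
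ideal they generate has $\mom_{k-2}=0$. By Propositions \ref{prop:N} and
\ref{prop:mom}(a), this ideal differs from $J$ whenever $N_{k-2}\ne0$. In case (b)
we have $N_2\neq0$ by Claim \ref{cl:2}. In case (c), $N_{k-2}$ is the kernel of a
map from a free module of rank $2^{k-2}$ to one of rank $k<2^{k-2}$, so it is
non-zero.
\end{proof}

Finally we show that the additional figure in case (b) cannot have bounded size.
For a $\Q$-vector space $W$ and $\mu\in\Q[W^2]$, put
$$\omega(\mu)=\sum\mu(x_1,x_2)\,x_1\otimes x_2\in W\otimes W .$$
This plays a role similar to that of Dehn's invariant in dissection problems. If
$\mu$ is a ghost for the maps $x_1$ and $x_2$, then $\omega(\mu)$ is the only
component of $\mom_2(\mu)$ which can be non-zero. So, for $W=\R$ and $\tau$
algebraic, the previous proof provides a ghost with $\omega\ne0$.

\begin{prop}\label{prop:unbounded}
For every $n$ there is a finite set $E_n\subset\R$ such that, if $\tau\notin E_n$,
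every ghost with at most $n$ points has $\omega=0$. In particular, for all but
finitely many rational $\tau$, the ghosts with at most $n$ points do not span $J$.
\end{prop}

\begin{proof}
Let $\mu$ be a ghost with support $\{\xi_1,\dots,\xi_m\}$, $m\le n$. Record all
the equalities $a_i\cdot\xi_j=a_i\cdot\xi_l$ which hold. Replacing $\tau$ by a
variable $T$, we get a homogeneous linear system over $\Z[T]$ in $2m$ unknowns.
Only finitely many systems arise in this way. Let $E_n$ be the set of real roots
of their non-zero minors.

If $\tau\notin E_n$, the rank of the system does not drop at $T=\tau$. By Cramer's
rule there are solutions $q_1,\dots,q_r\in\Q[T]^{2m}$ whose values at $\tau$ span
the real solutions. Write $(\xi_1,\dots,\xi_m)=\sum_sy_sq_s(\tau)$. Put
$W=\Q[T]^r$, and regard $(q_1,\dots,q_r)$ as a list of $m$ points
$\tilde\xi_j\in W^2$. They satisfy the recorded equalities. Hence
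$\tilde\mu=\sum_j\mu(\xi_j)[\tilde\xi_j]$ is a ghost for the four maps $x_1$,
$x_2$, $x_1+x_2$, $x_1+Tx_2$ from $W^2$ to $W$.

Any function of one of these maps has zero sum against $\tilde\mu$. Expanding
$(x_1+x_2)^{\otimes2}$, we see that $\omega(\tilde\mu)$ is skew-symmetric.
Expanding $(x_1+Tx_2)^{\otimes2}$, we then get
$$(1\otimes T-T\otimes1)\,\omega(\tilde\mu)=0 .$$
Since $W\otimes W$ is free over the domain $\Q[T]\otimes\Q[T]$, it follows that
$\omega(\tilde\mu)=0$. The linear map $W\to\R$, $(f_s)\mapsto\sum_sy_sf_s(\tau)$,
sends $\tilde\mu$ to $\mu$. Hence $\omega(\mu)=0$.
\end{proof}

\begin{rem}
Proposition \ref{prop:unbounded} shows that no finite list of incidence patterns
can serve for all choices of four directions, as the hexagon does for three. The
dependence of the list in Theorem \ref{thm:main} on the arithmetic of the
directions is therefore unavoidable. Notice also that cancellations may occur in
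a sum of copies. For this reason our results do not determine the least number of
points of a non-zero ghost, which is the separate question studied in \cite{MPS}.
\end{rem}

\end{document}
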